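\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\pr}{\partial_{\rm red}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal{H}^{N-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}

\begin{document}

\title[The weighted Saint-Venant problem]{A short proof of existence and regularity for the weighted Saint-Venant problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bianchini, Henrot and Salani on sets of maximal torsional rigidity under a homogeneous weighted volume constraint.
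Scaling turns the constraint into a single inequality, and three comparison functions reduce the theorem to the classical one-phase theory.
We also show that planar optimal sets can be singular at the zero of the weight.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic equation with both Dirichlet and Neumann data can be solved only in special domains, and shape optimization is one way to find them. The model case is the torsion equation with constant data, for which Serrin \cite{Se} showed that only balls occur. Neumann data depending on the point were treated variationally in \cite{AC,GS}, and more recently by perturbation methods in \cite{DEP,GO}. This note concerns the homogeneous data studied by Bianchini, Henrot and Salani in \cite{BHS}.

The setting is the following. Let $N\ge2$, let $O$ be the origin of $\rn$, and assume that
\begin{equation}\label{g}
\begin{cases}
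g:\rn\to\R\text{ is positively homogeneous of degree }\alpha>0,\\
g\text{ is locally H\"older continuous, and }g>0\text{ in }\rn\setminus\{O\}.
\end{cases}
\end{equation}
The \emph{stress function} of an open set $\Om$ of finite measure is the solution $u_\Om\in H^1_0(\Om)$ of $-\Delta u_\Om=1$, extended by zero. One looks for a set such that
\begin{equation}\label{over}
|\nabla u_\Om|=g\quad\text{on }\p\Om .
\end{equation}
Up to a dilation, this is the optimality condition of the weighted Saint-Venant problem
\begin{equation}\label{min}
\min\{J(\Om):\ \Om\text{ open},\ \phi(\Om)\le1\},\qquad
J(\Om)=-\frac12\int_\Om u_\Om,\quad \phi(\Om)=\int_\Om g^2 .
\end{equation}

The main result of \cite{BHS}, Theorem 2.1 there, is the existence and regularity of a solution of \eqref{min}. We know of no other proof than the original one, which has four stages. A quasi-open minimizer is found by concentration-compactness for capacitary measures \cite{Bu1}. It is bounded by the theory of shape subsolutions \cite{Bu2}. The constraint is removed by solving a second, penalized problem and proving a weighted isoperimetric inequality. Finally the analysis of \cite{Bri,BHP} is adapted to identify the measure $\Delta u_\Om$, so that the free boundary theory of \cite{AC,GS} applies.

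Here existence comes from Rellich's theorem, and the rest from one inequality, \eqref{key} below, which holds for all competitors. We test it three times. Adding a bump function shows that the optimal set is open, and that it contains $O$ if $\alpha>1$. Truncating by a barrier shows that it is bounded. A local replacement shows that its blow-ups minimize the Alt--Caffarelli functional. Beyond textbook facts we quote two free boundary results, which take the place of those quoted in the last stage of \cite{BHS}. They are the theorem of Alt and Caffarelli \cite{AC} for the model functional, which has no weight, source or constraint, and the flatness theorem of De Silva \cite{DS}.

The individual devices have precedents. The formulation in terms of functions and the scale invariance behind \eqref{key} are already in \cite{BHS}, although scaling is not used there to avoid the penalization. Buttazzo and Wagner \cite{BW} prove openness from a rescaled unweighted functional in a bounded box. Obtaining continuity from a bound on the measure $\Delta u+1$ is an idea of \cite{BHP}; see also \cite[Chapter 3]{Ve}. The barrier and the blow-up competitor are variants of those in \cite{AC}, and the final covering argument is Federer's \cite{Fe2}. Blow-up and flatness are combined in a similar way in \cite{DS} and, for almost minimizers, in \cite{DET}. We do not need the theory of almost minimizers.

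Section \ref{secmain} contains the theorem and its proof, apart from the analysis at $O$ when $\alpha\le1$. That is done in Section \ref{secorigin}, where we also show that the planar statement in \cite{BHS} must allow an exception at $O$.

\section{The minimization problem}\label{secmain}

As in \cite{AC}, the \emph{reduced boundary} $\pr\Om$ is the set of $x\in\p\Om$ such that $(\Om-x)/r$ converges locally in measure to a half-space as $r\to0$. We call $x\in\p\Om$ \emph{regular} if, near $x$, the set $\Om$ is the region on one side of a $C^{1,\beta}$ graph. Here $\beta>0$ depends only on $N$ and on the H\"older exponent of $g$. We write $B_r=B_r(O)$ and
$$
\theta=\frac{N+2}{N+2\alpha}.
$$

\begin{theorem}\label{main}
Under assumption \eqref{g}, Problem \eqref{min} has a bounded open solution $\Om$ with the following properties.
\begin{enumerate}
\item[(i)] Every point of $\pr\Om$ is regular, and $\HH(\p\Om\setminus\pr\Om)=0$.
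\item[(ii)] If $N=2$, every point of $\p\Om\setminus\{O\}$ is regular.
\item[(iii)] If $\alpha>1$, then $O\in\Om$. If moreover $N=2$, then $\Om$ is of class $C^{1,\beta}$.
\item[(iv)] $|\nabla u_\Om|=\Lambda g$ on $\pr\Om$, where $\Lambda=\sqrt{-2\theta J(\Om)}>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $\alpha\ne1$, some dilation of $\Om$ satisfies \eqref{over} on its reduced boundary.
\end{corollary}

\begin{remark}\rm
The planar statement of \cite[Theorem 2.1]{BHS} does not mention the origin. Its proof, however, gives regularity only away from $O$, as the authors note in its closing lines. The exception in (ii) cannot be dropped: Proposition \ref{example} gives a weight with $\alpha=1$ for which no solution is $C^1$ at $O$. For $N=2$ and $\alpha<1$, Proposition \ref{origin} shows that $\Om$ is $C^{1,\beta}$ exactly when $O\notin\p\Om$. We do not decide whether $O\in\p\Om$ occurs in that range.
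\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $u_{t\Om}(x)=t^2u_\Om(x/t)$, property (iv) gives $|\nabla u_{t\Om}|=t^{1-\alpha}\Lambda g$ on $\pr(t\Om)$. Take $t=\Lambda^{1/(\alpha-1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The first paragraph produces a minimizer and the basic inequality. Each of the other three tests that inequality with one comparison function.

\subsubsection{Proof of existence}

For $v\in X=H^1(\rn)\cap L^1(\rn)$ put
$$
E(v)=\int_{\rn}\big(|\nabla v|^2-2v\big),\qquad \phi(v)=\phi(\{v>0\}),
$$
so that $E(u_A)=2J(A)$ for every admissible open set $A$. Consider
\begin{equation}\label{aux}
-m=\inf\{E(v):\ v\in X,\ \phi(v)\le1\}.
\end{equation}
Small balls are admissible, so $m>0$. As $E(v^+)\le E(v)$, there is a minimizing sequence $v_k\ge0$. The constraint gives
$$
|\{v_k>0\}\setminus B_R|\le CR^{-2\alpha}\qquad\text{for all }R>0.
$$
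In particular $|\{v_k>0\}|\le C$, and the Poincar\'e and H\"older inequalities yield $\|v_k\|_1+\|v_k\|_2\le C\|\nabla v_k\|_2$. Hence $m$ is finite and $v_k$ is bounded in $H^1$. A subsequence converges to some $u\ge0$ weakly in $H^1$, in $L^1_{\rm loc}$ and almost everywhere. It converges in $L^1(\rn)$ as well, because $\int_{|x|>R}v_k\le CR^{-\alpha}$. Thus $E(u)\le-m$, and $\phi(u)\le1$ by Fatou's lemma.

From now on $u$ is any nonnegative minimizer of \eqref{aux}. Replacing $v$ by $t^2v(\cdot/t)$ multiplies $E$ by $t^{N+2}$ and $\phi$ by $t^{N+2\alpha}$. Therefore $E(v)\ge-m\phi(v)^\theta$ whenever $\phi(v)<\infty$; the case $\phi(v)=0$ is trivial, since then $v\le0$. Taking $v=u$ we find $\phi(u)=1$, and we have obtained
\begin{equation}\label{key}
E(u)-E(v)\le m\big(\phi(v)^\theta-1\big)\qquad\text{for all }v\in X\text{ with }\phi(v)<\infty .
\end{equation}

\subsubsection{Proof of openness}

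Let $\Om=\{u>0\}$ and let $\mu$ be the distribution $\Delta u+1$. For $0\le\zeta\in C_c^\infty(\rn)$,
$$
E(u)-E(u+t\zeta)=2t\langle\mu,\zeta\rangle-t^2\int|\nabla\zeta|^2 .
$$
For $t<0$ this is nonpositive by \eqref{key}, so $\mu$ is a nonnegative measure. For $t>0$ it is at most $C\phi(\{\zeta>0\}\setminus\Om)$, again by \eqref{key}. Maximizing in $t$, we get
\begin{equation}\label{mu}
\langle\mu,\zeta\rangle^2\le C\,\phi\big(\{\zeta>0\}\setminus\Om\big)\int|\nabla\zeta|^2 .
\end{equation}
In this paragraph $C$ is uniform as long as the supports and balls involved stay in a fixed bounded set. A cut-off function between $B_r(x)$ and $B_{2r}(x)$ gives
\begin{equation}\label{muball}
\mu(B_r(x))\le Cr^{N-1}\sup_{B_{2r}(x)}g .
\end{equation}

The function $h=u+|x|^2/(2N)$ satisfies $\Delta h=\mu$. We choose the representative of $u$ for which $h$ is subharmonic. Then Jensen's formula
$$
\fint_{\p B_r(x)}h-h(x)=\int_0^r\frac{\mu(B_s(x))}{\HH(\p B_s)}\,ds
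$$
holds at every point. Inserting \eqref{muball} and averaging over the radii, we obtain
\begin{equation}\label{mean}
0\le\fint_{B_r(x)}u-u(x)+\frac{r^2}{2N+4}\le Cr\sup_{B_{2r}(x)}g .
\end{equation}

This has three consequences. First, $u$ is the locally uniform limit of its averages, so it is continuous. Hence $\Om$ is open, and $-\Delta u=1$ in $\Om$ by \eqref{mu}. Second, $u(O)\ge r^2/(2N+4)-Cr^{1+\alpha}$ for small $r$, so $O\in\Om$ if $\alpha>1$. Third, since $u\in L^1$, the left inequality gives $\limsup_{|x|\to\infty}u(x)\le r^2$ for every $r>0$. Thus $u$ tends to zero at infinity.

\subsubsection{Proof of boundedness}

The second test is a truncation.

\begin{lemma}\label{barrier}
Let $B$ be a ball and let $W\in C^2(\rn)$ satisfy $u\le W^+$ on $\p B$. Put $A=B\cap\Om\cap\{W\le0\}$ and $\kappa=m\min\{1,\theta\}$. Then
$$
\kappa\int_Ag^2\le\int_A|\nabla W|^2+2\int_B(\Delta W+1)(u-W^+)^+ .
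$$
\end{lemma}

\begin{proof}
Let $z=(u-W^+)^+\in H^1_0(B)$, extended by zero, and let $v=u-z$. Then $\{v>0\}=\Om\setminus A$, so \eqref{key} gives
$$
E(u)-E(v)\le m\big((1-\phi(A))^\theta-1\big)\le-\kappa\phi(A).
$$
Almost everywhere in $\{z>0\}$, the gradient of $v$ is $0$ in $A$ and $\nabla W$ outside $A$. Integrating $\nabla W\cdot\nabla z$ by parts over $B$, we find
\begin{align*}
E(u)-E(v)&=\int_B\big(|\nabla z|^2+2\nabla v\cdot\nabla z-2z\big)\\
&=\int_B|\nabla z|^2-2\int_A\nabla W\cdot\nabla z-2\int_B(\Delta W+1)z .
\end{align*}
The first two terms add up to at least $-\int_A|\nabla W|^2$.
\end{proof}

\begin{lemma}\label{nondeg}
There is $c_0>0$ with the following property. If $x\in\overline\Om$, $B=B_r(x)$ and $\ep:=c_0\inf_Bg\ge r$, then $\sup_Bu>\ep r$.
\end{lemma}

\begin{proof}
Fix a large multiple $\psi$ of $e^{-N}-e^{-4N|y|^2}$, so that $\{\psi\le0\}=\overline B_{1/2}$, $\psi\ge1$ on $\p B_1$, and $\Delta\psi\le-1$ in $B_1\setminus B_{1/2}$. Suppose that $u\le\ep r$ in $B$, and apply Lemma \ref{barrier} to $W=\ep r\,\psi((\cdot-x)/r)$. In $B\setminus B_{r/2}(x)$ we have $\Delta W+1\le0$. In $B_{r/2}(x)$ we have $|\nabla W|\le C\ep$ and $|\Delta W+1|\le C\ep/r$, with $C=C(N)$. Hence
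$$
\kappa(\ep/c_0)^2|A|\le C(N)\,\ep^2|A|,\qquad A=\Om\cap\overline B_{r/2}(x).
$$
Since $|A|>0$, this is impossible when $c_0$ is small.
\end{proof}

As $u\to0$ and $g\to\infty$ at infinity, Lemma \ref{nondeg} with $r=1$ shows that $\Om$ is bounded. The functions $(u-t)^+$, $t>0$, have compact support in $\Om$ and tend to $u$ in $H^1$ as $t\to0$. Therefore $u=u_\Om$, $2J(\Om)=-m$, and $\Om$ solves \eqref{min}.

Moreover $u$ is Lipschitz. Indeed, let $x\in\Om$, let $\bar x$ be a nearest point of $\p\Om$, and let $d=|x-\bar x|$. Using \eqref{mean} at $x$ and then at $\bar x$, we get
$$
u(x)\le d^2+2^N\fint_{B_{2d}(\bar x)}u\le Cd .
$$
The function $u+|\cdot-x|^2/(2N)$ is positive and harmonic in $B_d(x)$, so $|\nabla u(x)|\le Nu(x)/d\le C$.

\subsubsection{Proof of regularity}

Let $w\ge0$ be continuous. We say that $|\nabla w|=Q$ on $\p\{w>0\}$ \emph{in the viscosity sense} if the following holds whenever $x\in\p\{w>0\}$ and $f\in C^2$, with $f(x)=0$ and $\nabla f(x)\ne0$. If $f^+\le w$ near $x$, then $|\nabla f(x)|\le Q(x)$; if $f^+\ge w$ near $x$, then $|\nabla f(x)|\ge Q(x)$.

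A \emph{global minimizer} is a Lipschitz function $U\ge0$ on $\rn$ which, for every ball $B$, minimizes
$$
F_B(V)=\int_B|\nabla V|^2+|B\cap\{V>0\}|
$$
over $U+H^1_0(B)$. These are the two results we quote.

\begin{quoted}[{\cite[\S\S4--8]{AC}; for the last assertion see \cite[Chapter 7]{Ve}}]\label{thA}
Let $U$ be a global minimizer. Then $\p\{U>0\}$ has locally finite $\HH$ measure. The set $\p\{U>0\}\setminus\pr\{U>0\}$ is $\HH$-null, and it is empty if $N=2$. For each $y\in\pr\{U>0\}$ there is a unit vector $e$ such that $U(y+\rho x)/\rho\to(x\cdot e)^+$ locally uniformly as $\rho\to0$. Finally, $|\nabla U|=1$ on $\p\{U>0\}$ in the viscosity sense.
\end{quoted}

\begin{quoted}[{\cite[Theorem 1.1]{DS}}]\label{thB}
Given $N$ and $\gamma\in(0,1)$, there are $\bar\ep,\beta\in(0,1)$ with the following property. Let $w\ge0$ be continuous in $B_1$, with $O\in\p\{w>0\}$. Suppose that $-\Delta w=a$ in $\{w>0\}$ for a constant $|a|\le\bar\ep$, and that $|\nabla w|=Q$ on $B_1\cap\p\{w>0\}$ in the viscosity sense, where $Q(O)=1$ and $[Q]_{C^{0,\gamma}(B_1)}\le\bar\ep$. If
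\begin{equation}\label{flat}
(x\cdot e-\bar\ep)^+\le w(x)\le(x\cdot e+\bar\ep)^+\quad\text{in }B_1
\end{equation}
for a unit vector $e$, then near $O$ the set $\{w>0\}$ is the region on one side of a $C^{1,\beta}$ graph.
\end{quoted}

Put $q=\Lambda g$, and note that $\Lambda^2=m\theta$. Given $x_0\in\p\Om\setminus\{O\}$ and $r_k\to0$, the functions
$$
u_k(y)=\frac{u(x_0+r_ky)}{q(x_0)\,r_k}
$$
are uniformly Lipschitz and vanish at $O$. A subsequence converges, locally uniformly and weakly in $H^1_{\rm loc}$, to a function $U$ which we call a \emph{blow-up} at $x_0$. Since $g(x_0)>0$, Lemma \ref{nondeg} provides $c=c(x_0)\in(0,1)$ such that, for each $R$ and all large $k$,
\begin{equation}\label{nd}
\sup_{B_s(y)}u_k\ge2cs\qquad\text{if }y\in B_R\cap\overline{\{u_k>0\}}\text{ and }0<s\le R .
\end{equation}
Consequently
\begin{equation}\label{closure}
y_k\in\overline{\{u_k>0\}},\quad y_k\to y\qquad\Longrightarrow\qquad y\in\overline{\{U>0\}} .
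\end{equation}
In particular, limits of points of $\p\{u_k>0\}$ lie on $\p\{U>0\}$, and $O\in\p\{U>0\}$.

\begin{lemma}\label{blow}
Every blow-up is a global minimizer, and $|\nabla u|=q$ on $\p\Om\setminus\{O\}$ in the viscosity sense.
\end{lemma}

\begin{proof}
Let $V\in U+H^1_0(B)$ and let $\eta\in C_c^\infty(B)$, $0\le\eta\le1$. Define $V_k=V+(1-\eta)(u_k-U)$, which equals $u_k$ outside $B$. We test \eqref{key} with $v(x)=q(x_0)r_kV_k((x-x_0)/r_k)$. The right-hand side is $\Lambda^2(\phi(v)-\phi(u))+O(r_k^{2N})$, and $\int(u-v)=O(r_k^{N+1})$. Dividing by $q(x_0)^2r_k^N$ and using the continuity of $g$, we get
$$
F_B(u_k)\le F_B(V_k)+o(1).
$$
Since $u_k-U\to0$ uniformly in $B$ and weakly in $H^1(B)$,
$$
\int_B\big(|\nabla u_k|^2-|\nabla V_k|^2\big)=\int_B\big(|\nabla U|^2-|\nabla V|^2\big)+\int_B\eta(2-\eta)|\nabla(u_k-U)|^2+o(1),
$$
and the last integral is nonnegative. Also $\liminf|B\cap\{u_k>0\}|\ge|B\cap\{U>0\}|$ and $\{V_k>0\}\subset\{V>0\}\cup\{\eta<1\}$. Hence $F_B(U)\le F_B(V)+|B\cap\{\eta<1\}|$, and the last term can be made arbitrarily small.

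Now let $f$ be a test function at $x_0$ and let $p=\nabla f(x_0)/q(x_0)$. If $f^+\le u$ near $x_0$, then $(p\cdot y)^+\le U(y)$ everywhere, so $|p|\le1$ by Theorem \ref{thA}. In the same way $f^+\ge u$ gives $|p|\ge1$.
\end{proof}

\begin{lemma}\label{transfer}
If $x_k=x_0+r_ky_k\in\p\Om$ and $y_k\to y\in\pr\{U>0\}$, then $x_k$ is regular for large $k$.
\end{lemma}

\begin{proof}
Let $s=\bar\ep/2$. By Theorem \ref{thA} there are $\rho>0$ and $e$ such that $|U(y+\rho x)/\rho-(x\cdot e)^+|<cs$ on $\overline B_2$. For large $k$ the functions
$$
w_k(x)=\frac{u(x_k+\rho r_kx)}{q(x_k)\rho r_k}=\frac{q(x_0)}{q(x_k)}\,\frac{u_k(y_k+\rho x)}{\rho}
$$
then satisfy $|w_k-(x\cdot e)^+|<cs$ on $\overline B_2$. This gives the lower bound in \eqref{flat}. If $x\in B_1$ and $w_k(x)>0$, then by \eqref{nd} there is $x'\in B_s(x)$ with $w_k(x')>cs$. Thus $x'\cdot e>0$ and $x\cdot e>-s$, so that $w_k(x)\le(x\cdot e)^++s\le x\cdot e+2s$. This is the upper bound in \eqref{flat}.

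The other hypotheses of Theorem \ref{thB} hold for large $k$ by Lemma \ref{blow}, with $a=\rho r_k/q(x_k)$ and $Q(x)=q(x_k+\rho r_kx)/q(x_k)$.
\end{proof}

We can now conclude. Let $x_0\in\p\Om\setminus\{O\}$ and let $U$ be a blow-up at $x_0$. By Lemma \ref{transfer} with $y_k=O$, the point $x_0$ is regular as soon as $O\in\pr\{U>0\}$. If $N=2$ this always holds, which proves (ii) and completes (iii).

Next suppose that $x_0\in\pr\Om$, so that $\{u_k>0\}$ converges locally in measure to an open half-space $H$. Then $\{U>0\}\subset H$ by uniform convergence, and $H\subset\overline{\{U>0\}}$ by \eqref{closure}. Since $|\p\{U>0\}|=0$, the sets $\{U>0\}$ and $H$ agree almost everywhere. Hence $O\in\pr\{U>0\}$ and $x_0$ is regular. The origin itself is never in $\pr\Om$, by (iii) if $\alpha>1$ and by Proposition \ref{origin} below if $\alpha\le1$. This proves the first half of (i).

Near a regular point $x_0$ the function $u$ is $C^1$ up to $\p\Om$ \cite[Corollary 8.36]{GT}. So $U(y)=(p\cdot y)^+$ with $p=\nabla u(x_0)/q(x_0)$. As $U\not\equiv0$, Theorem \ref{thA} gives $|p|=1$, which is (iv).

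Finally, let $\Sigma$ be the set of non-regular points of $\p\Om\setminus\{O\}$, and suppose that $\HH(\Sigma)>0$. The Hausdorff content $\HH_\infty$ of a set has positive upper density at $\HH$-almost every point of that set \cite[2.10.19(2)]{Fe}. So there are $x_0\in\Sigma$, $\delta>0$ and $r_k\to0$ such that
$$
\HH_\infty(\Sigma_k)\ge\delta,\qquad\Sigma_k=B_1\cap\frac{\Sigma-x_0}{r_k}.
$$
Let $U$ be a corresponding blow-up. By Theorem \ref{thA}, $\p\{U>0\}\setminus\pr\{U>0\}$ lies in an open set $D$ with $\HH_\infty(D)<\delta$. Choose $y_k\in\Sigma_k\setminus D$. A subsequence converges to a point of $\p\{U>0\}\setminus D\subset\pr\{U>0\}$, and this contradicts Lemma \ref{transfer}. Thus $\HH(\Sigma)=0$. Regular points belong to $\pr\Om$, so (i) follows. \qed

\begin{remark}\rm
The theorem is unchanged if De Giorgi's reduced boundary is used. Indeed, Green's formula gives $\mu=q\,\HH$ on $\pr\Om$, so \eqref{muball} yields $\HH(\p\Om\cap B_r\setminus B_{r/2})\le Cr^{N-1}$. Summing over dyadic radii shows that $\Om$ has finite perimeter. De Giorgi's reduced boundary contains the regular points and is contained in $\pr\Om$, so it equals $\pr\Om$.
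\end{remark}

\section{Behaviour at the origin}\label{secorigin}

We keep the notation of Section \ref{secmain}. The first statement was used above, and its proof relies only on \eqref{mu}, \eqref{mean} and Lemma \ref{nondeg}.

\begin{proposition}\label{origin}
If $\alpha\le1$, then $O\notin\pr\Om$.
\end{proposition}

\begin{proof}
Suppose that $O\in\p\Om$ and that $\Om/r$ converges locally in measure to $H=\{y\cdot e>0\}$, with $|e|=1$. Using \eqref{mean} at $x$ and then at $O$, we get for small $|x|$
$$
u(x)\le|x|^2+2^N\fint_{B_{2|x|}}u\le C|x|^{1+\alpha}.
$$
Along a sequence $r\to0$, the functions $U_r(y)=r^{-1-\alpha}u(ry)$ therefore converge weakly in $L^2_{\rm loc}$ to some $U$ with $0\le U\le C|y|^{1+\alpha}$.

Let $0\le\zeta\in C_c^\infty(H)$ and $\zeta_r=\zeta(\cdot/r)$. Then $\phi(\{\zeta_r>0\}\setminus\Om)=o(r^{N+2\alpha})$, and \eqref{mu} gives
$$
\int\big(U_r\Delta\zeta+r^{1-\alpha}\zeta\big)=r^{1-N-\alpha}\langle\mu,\zeta_r\rangle\longrightarrow0 .
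$$
So in $H$ we have $-\Delta U=1$ if $\alpha=1$, and $\Delta U=0$ if $\alpha<1$. Since $U\ge0$ and $U(te)=o(t)$, Hopf's lemma forces $U\equiv0$ in $H$. For $\alpha=1$ this is already a contradiction.

For $\alpha<1$ it follows that $U_r\to0$ in $L^1_{\rm loc}(H)$, and then locally uniformly in $H$ by the left inequality in \eqref{mean}. But there are points $x_r\in\Om$ with $x_r/r\to e$. Since $r=o(r^\alpha)$, Lemma \ref{nondeg} applies to $B_{r/2}(x_r)$ for small $r$. It gives $\sup_{B_{3/4}(e)}U_r\ge c>0$, a contradiction.
\end{proof}

The next statement is not needed for Theorem \ref{main}. It shows that the origin has to be excluded in (ii).

\begin{proposition}\label{example}
Let $N=2$ and $g(x)=|x|+M(4|x_2|-|x_1|)^+$, with $M$ large. Then every solution of \eqref{min} lies in $K=\{|x_1|>2|x_2|\}$ and has $O$ on its boundary. In particular no solution is of class $C^1$.
\end{proposition}

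\begin{proof}
The stress function $u$ of a solution minimizes \eqref{aux}, and that solution agrees almost everywhere with the open set $\Om=\{u>0\}$ of Section \ref{secmain}. It therefore suffices to show that $|\Om\setminus K|=0$ and $O\in\overline\Om$. The last assertion then follows because $K$ has density less than $1/2$ at $O$.

Here $\alpha=\theta=1$, so $\kappa=m$. A fixed small disc in $\{|x_1|>4|x_2|\}$ is admissible for all $M$, so $m$ has a positive lower bound independent of $M$. The polynomial $W=(x_1^2-4x_2^2)/6$ satisfies $\Delta W=-1$ and $\{W>0\}=K$. Lemma \ref{barrier}, in a ball containing $\overline\Om$, gives
$$
m\int_{\Om\setminus K}g^2\le\int_{\Om\setminus K}|\nabla W|^2 .
$$
Outside $K$ we have $g\ge M|x|/2$, while $|\nabla W|\le2|x|$. So $|\Om\setminus K|=0$ when $M$ is large.

By \eqref{key} the functional $P=E+m\phi$ is nonnegative. It vanishes at $u$ and at $u^t=t^2u(\cdot/t)$. Since
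$$
P(\max\{u,u^t\})+P(\min\{u,u^t\})=P(u)+P(u^t)=0,
$$
the function $w=\max\{u,u^t\}$ minimizes $P$. Hence $-\Delta w=1$ in $\Om\cup t\Om$.

Let $\omega$ be a component of $\Om$, and choose $t<1$ such that $\omega\cap t\omega\ne\emptyset$. The functions $w-u$ in $\omega$ and $w-u^t$ in $t\omega$ are nonnegative and harmonic. One of them vanishes at a point of $\omega\cap t\omega$, and hence identically. If $w=u^t$ in $t\omega$, then $u=0$ on $\p(t\omega)$. By connectedness $\omega\subset t\omega$, which is impossible since $|t\omega|<|\omega|$. So $w=u$ in $\omega$, and the same reasoning gives $t\omega\subset\omega$. Iterating this inclusion, we find $O\in\overline\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H.~W. Alt, L.~A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{BHS} C. Bianchini, A. Henrot, P. Salani, \emph{An overdetermined problem with non constant boundary condition}, Interfaces Free Bound. 16 (2014), 215--241; arXiv:1302.4620. We refer to the arXiv text.

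\bibitem{Bri} T. Brian\c{c}on, \emph{Regularity of optimal shapes for the Dirichlet's energy with volume constraint}, ESAIM Control Optim. Calc. Var. 10 (2004), 99--122.

\bibitem{BHP} T. Brian\c{c}on, M. Hayouni, M. Pierre, \emph{Lipschitz continuity of state functions in some optimal shaping}, Calc. Var. Partial Differential Equations 23 (2005), 13--32.

\bibitem{Bu1} D. Bucur, \emph{Uniform concentration-compactness for Sobolev spaces on variable domains}, J. Differential Equations 162 (2000), 427--450.

\bibitem{Bu2} D. Bucur, \emph{Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian}, Arch. Ration. Mech. Anal. 206 (2012), 1073--1083.

\bibitem{BW} G. Buttazzo, A. Wagner, \emph{On some rescaled shape optimization problems}, arXiv:0911.4561.

\bibitem{DET} G. David, M. Engelstein, T. Toro, \emph{Free boundary regularity for almost-minimizers}, Adv. Math. 350 (2019), 1109--1192; arXiv:1702.06580.

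\bibitem{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238; arXiv:0912.2057.

\bibitem{DEP} M. Dom\'inguez-V\'azquez, A. Enciso, D. Peralta-Salas, \emph{Overdetermined boundary problems with nonconstant Dirichlet and Neumann data}, arXiv:2008.07988.

\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Fe2} H. Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. 76 (1970), 767--771.

\bibitem{GT} D. Gilbarg, N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GO} A. Gilsbach, M. Onodera, \emph{Linear stability estimates for Serrin's problem via a modified implicit function theorem}, arXiv:2103.07072.

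\bibitem{GS} B. Gustafsson, H. Shahgholian, \emph{Existence and geometric properties of solutions of a free boundary problem in potential theory}, J. Reine Angew. Math. 473 (1996), 137--179.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{Ve} B. Velichkov, \emph{Regularity of the One-phase Free Boundaries}, Lecture Notes of the Unione Matematica Italiana 28, Springer, 2023.

\end{thebibliography}

\end{document}
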